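\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\indc}{\mathbf{1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[A short derivation of the two-temperature model]{A short derivation of the homogenized two-temperature model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Desvillettes, Golse and Ricci in which a two-temperature system is obtained from the heat equation with
many small, perfectly conducting spherical inclusions. The usual harmonic corrector is replaced with an explicit radial function whose Laplacian is
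constant on a spherical shell and whose gradient vanishes on the outer sphere. One integration by parts then produces the heat exchange term as a volume
integral, whose limit follows from Rellich's theorem. No convergence result for surface measures is needed.
\end{abstract}

\keywords{Heat equation; Homogenization; Two-temperature model; Oscillating test functions}

\subjclass{35B27, 35K05}

\maketitle


\section{Description of the problem}


\subsection{The two-temperature model}

Our aim is to give a simple derivation of the system
\begin{equation}\label{Hom}
\left\{
\begin{aligned}
{}&\pa_tT-\si\Delta_xT+4\pi\si(\rho T-\vth)=0\,,
\\
&\pa_t\vth+4\pi\si'(\vth-\rho T)=0\,.
\end{aligned}
\right.
\end{equation}
It describes a material containing many perfectly conducting balls, whose total volume is negligible and whose total heat capacity is of order one. Here
$T$ is the temperature of the surrounding material, $\rho$ is the number density of the balls, $\vth/\rho$ is their temperature, and $\si,\si'$ are
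positive constants. For a nonperiodic distribution of balls, the convergence of the microscopic model to (\ref{Hom}) is the main result of Desvillettes,
Golse and Ricci \cite[Theorem 2.6]{DGR}. Periodic versions with finite conductivity had been studied by Bellieud \cite{Bellieud} and by Bentalha, Gruais
and Poli\v sevski \cite{BGP1,BGP2}.

The proof in \cite{DGR} follows Cioranescu and Murat \cite{CM}: test functions are corrected by functions which are harmonic in a shell around each ball.
Green's formula leaves a measure on the outer spheres of these shells, and the key point is that this measure converges strongly in $H^{-1}$ (Lemma 6.4 of
\cite{DGR}, which rests on Appendix 1 of \cite{DGR1}). In \cite{BGP2} the corresponding spherical means are controlled by a scaled Poincar\'e-trace
inequality. G\'erard-Varet \cite{GV}, who treats related stationary problems, avoids surface terms by prescribing the Laplacian of the corrector to be
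$4\pi\rho$ outside the balls. His corrector solves a global boundary value problem, and the work consists in proving that it tends to $0$, by estimating
the interaction between the balls.

Our observation is that the Laplacian of the corrector outside the balls only has to converge to $4\pi\rho$ \emph{weakly in} $L^2$. This can be arranged
one ball at a time, by the explicit formula (\ref{DefW}). There is then no surface term and no interaction to estimate: the only facts needed about the
corrector are a pointwise bound and an exact identity (Lemma \ref{L-Corr}). Several other parts of the argument in \cite{DGR} disappear as well. We use one
family of test functions instead of two and we do not decompose the solution. We need neither harmonic extensions of nonconstant data, nor measures in the
position-temperature space, nor a separate equicontinuity argument for the initial condition.

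The ingredients have precedents. The form (\ref{DefPhi}) of the test function, with a harmonic corrector, and the use of step functions to record the
temperatures of the balls can be found in \cite{BGP2}. The quadratic term in our corrector is essentially the auxiliary function by which the $H^{-1}$
convergence is proved in \cite{CM}. Correctors with constant Laplacian outside the holes, and radial barriers made of a fundamental solution plus a
quadratic term, are used by Caffarelli and Mellet \cite{CaffMell}. No result from these papers is used below.

\subsection{The model with infinite conductivity}

Let $\Om\subset\bR^3$ be an open set of class $C^1$, not necessarily bounded. Its regularity is used only through two facts: $\pa\Om$ is Lebesgue
negligible, and the restrictions to $\Om$ of functions in $C^\infty_c(\bR^3)$ are dense in $H^1(\Om)$ \cite[Theorem 3.22]{Adams}.

Fix $\lambda>0$ and set
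$$
\eps=1/N\,,\qquad r_\eps=\lambda\eps^{1/3}\,,
$$
where the integer $N$ is large enough that $\eps<r_\eps$. The inclusions are $N$ closed balls $B_i=\overline{B(x_i,\eps)}\subset\Om$, whose centers may
depend on $N$, and $A_\eps=\Om\setminus\bigcup_iB_i$. We assume that
\begin{equation}\label{Sep}
|x_i-x_j|>2r_\eps\qquad\hbox{ whenever }i\ne j\,,
\end{equation}
and that, for some probability density $\rho\in L^\infty(\Om)$,
\begin{equation}\label{Rho}
\eps\sum_{i=1}^Nf(x_i)\to\int_\Om\rho f\,dx\qquad\hbox{ as }\eps\to0\,,\hbox{ for all }f\in C_b(\overline\Om)\,.
\end{equation}
With $n$ denoting the outward unit normal of $\Om$ or of $B_i$, the microscopic problem is
\begin{equation}\label{Micro}
\left\{
\begin{aligned}
{}&\pa_tT_\eps=\si\Delta_xT_\eps\quad\hbox{ in }A_\eps\,,&&\frac{\pa T_\eps}{\pa n}=0\quad\hbox{ on }\pa\Om\,,
\\
&T_\eps=T_{i,\eps}(t)\quad\hbox{ on }B_i\,,&&\dot T_{i,\eps}=\frac{\si'}{\eps}\int_{\pa B_i}\frac{\pa T_\eps}{\pa n}\,dS\,,
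\\
&T_\eps\big|_{t=0}=T^{in}_\eps\,.
\end{aligned}
\right.
\end{equation}


\section{Main results}


\subsection{Variational formulations}

We use the same notions of weak solution as \cite{DGR}. Set $\bR_+=[0,+\infty)$ and $k=\si/\si'$. Let $\cH_N$ be the space of those $u\in L^2(\Om)$ which
are a.e. equal to a constant $u_i$ on each $B_i$, with inner product
$$
(u|v)_N=\int_{A_\eps}uv\,dx+k\eps\sum_{i=1}^Nu_iv_i
$$
and norm $|\cdot|_N$. Let $\cV_N=\cH_N\cap H^1(\Om)$, with the norm of $H^1(\Om)$.

A weak solution of (\ref{Micro}) is a function $T_\eps\in C(\bR_+;\cH_N)\cap L^2_{loc}(\bR_+;\cV_N)$ such that $T_\eps(0)=T^{in}_\eps$ and
\begin{equation}\label{VarMicro}
\frac{d}{dt}(T_\eps|\Phi)_N+\si\int_\Om\grad T_\eps\cdot\grad\Phi\,dx=0\qquad\hbox{ for all }\Phi\in\cV_N\,.
\end{equation}

A weak solution of (\ref{Hom}), with the Neumann condition for $T$ and initial data $T^{in},\vth^{in}\in L^2(\Om)$, consists of
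$T,\vth\in L^\infty(\bR_+;L^2(\Om))$ with $T\in L^2_{loc}(\bR_+;H^1(\Om))$ such that, for all $(\phi,\psi)\in H^1(\Om)\times L^2(\Om)$,
\begin{equation}\label{VarHom}
\frac{d}{dt}\int_\Om(T\phi+k\vth\psi)dx+\si\int_\Om\big(\grad T\cdot\grad\phi+4\pi(\vth-\rho T)(\psi-\phi)\big)dx=0\,,
\end{equation}
the first integral being equal to $\int_\Om(T^{in}\phi+k\vth^{in}\psi)dx$ at $t=0$. The two equations in (\ref{Hom}) correspond to $\psi=0$ and to $\phi=0$.

Time derivatives are taken in the sense of distributions. Recall that, for scalar functions $p,q\in L^2_{loc}(\bR_+)$, the equation $\dot p+q=0$ together
with $p(0)=p^{in}$ is equivalent to
\begin{equation}\label{IPP}
\int_0^\infty\zeta q\,dt=\zeta(0)p^{in}+\int_0^\infty\zeta'p\,dt\qquad\hbox{ for all }\zeta\in C^1_c(\bR_+)\,.
\end{equation}

\begin{Prop}\label{P-WP}
a) For each $T^{in}_\eps\in\cH_N$, problem (\ref{Micro}) has exactly one weak solution, and
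\begin{equation}\label{Energy}
|T_\eps(t)|_N^2+2\si\int_0^t\|\grad T_\eps(s)\|^2_{L^2(\Om)}ds=|T^{in}_\eps|_N^2\qquad\hbox{ for all }t\ge0\,.
\end{equation}

\noindent
b) For given initial data, (\ref{Hom}) has at most one weak solution, and this solution satisfies $T,\vth\in C_b(\bR_+;L^2(\Om))$.
\end{Prop}

\subsection{The homogenization limit}

We denote by $\cM_b(\Om)=C_0(\Om)'$ the space of bounded Radon measures, and by $L^\infty(\bR_+;\cM_b(\Om))$ the dual of $L^1(\bR_+;C_0(\Om))$.

\begin{Thm}\label{T-Main}
Assume (\ref{Sep}) and (\ref{Rho}). Let $T^{in}_\eps\in\cH_N$ satisfy $\sup_\eps|T^{in}_\eps|_N<\infty$ and
$$
T^{in}_\eps\to T^{in}\hbox{ in }L^2(\Om)\hbox{ weak}\,,\qquad\eps\sum_{i=1}^NT^{in}_{i,\eps}\delta_{x_i}\to\vth^{in}\hbox{ in }\cM_b(\Om)\hbox{ weak-*}\,.
$$
Then $\vth^{in}\in L^2(\Om)$ and, as $\eps\to0$, the weak solution of (\ref{Micro}) satisfies
$$
T_\eps\to T\quad\hbox{ in }L^\infty(\bR_+;L^2(\Om))\hbox{ weak-* and in }L^2(0,\tau;H^1(\Om))\hbox{ weak}
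$$
for all $\tau>0$, while
$$
\vth_\eps:=\eps\sum_{i=1}^NT_{i,\eps}\delta_{x_i}\to\vth\quad\hbox{ in }L^\infty(\bR_+;\cM_b(\Om))\hbox{ weak-*}\,.
$$
Both $T$ and $\vth$ belong to $C_b(\bR_+;L^2(\Om))$, and $(T,\vth)$ is the unique weak solution of (\ref{Hom}) with the Neumann condition and initial data
$(T^{in},\vth^{in})$.
\end{Thm}

Theorem 2.6 of \cite{DGR} is the case $\lambda=1$. It is also assumed there that $\pa\Om$ is of class $C^2$, that $\rho$ and $1/\rho$ belong to
$C_b(\overline\Om)$, and that $\eps\sum_i|x_i|^2$ is bounded. These assumptions are not needed here.


\section{Proof of Proposition \ref{P-WP}}


Both statements are instances of J.-L. Lions' theorem, recalled as Lemma \ref{L-Lions}.

For a), take $\cH=\cH_N$, $\cV=\cV_N$ and $a(u,v)=\si\int_\Om\grad u\cdot\grad v\,dx$. For fixed $N$, the norm $|\cdot|_N$ is equivalent to the $L^2$ norm.
The space $\cV_N$ is dense in $\cH_N$ because it contains $C^\infty_c(A_\eps)$, as well as functions with arbitrary constant values on the $B_i$.

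For b), take $\cH=L^2(\Om)\times L^2(\Om)$ and $\cV=H^1(\Om)\times L^2(\Om)$. The inner product of $\cH$ is the first integral in (\ref{VarHom}), and $a$ is
$\si$ times the second one. The zeroth order part of $a$ is continuous on $\cH\times\cH$ since $\rho$ is bounded, so that Lemma \ref{L-Lions} gives
uniqueness and continuity in time. Boundedness in time is part of the definition of a weak solution. \qed


\section{Proof of the homogenization limit}


\begin{proof}[Proof of Theorem \ref{T-Main}]
The letter $C$ stands for constants independent of $\eps$.

\smallskip
\noindent
\textit{Step 1: bounds and compactness.}

For $u\in\cH_N$ one has $\|u\|^2_{L^2(\Om)}=\int_{A_\eps}u^2dx+\frac{4\pi}3\eps^3\sum_iu_i^2\le C|u|_N^2$. Hence (\ref{Energy}) gives
\begin{equation}\label{Bounds}
\sup_{t\ge0}\Big(\|T_\eps(t)\|^2_{L^2(\Om)}+\eps\sum_iT_{i,\eps}(t)^2\Big)+\int_0^\infty\|\grad T_\eps(t)\|^2_{L^2(\Om)}dt\le C\,.
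\end{equation}

The balls $D_i=B(x_i,r_\eps)$ are disjoint by (\ref{Sep}), and $|D_i|=\frac{4\pi}3\lambda^3\eps$. They need not be contained in $\Om$. For $b\in\bR^N$, we
spread each mass $\eps b_i$ uniformly over $D_i$:
$$
S_\eps b:=\eps\sum_ib_i\frac{\indc_{D_i}}{|D_i|}\,.
$$
For $u\in\cH_N$, we write $S_\eps u$ for $S_\eps(u_1,\ldots,u_N)$. Then
\begin{equation}\label{S1}
\|S_\eps b\|^2_{L^2(\bR^3)}=\frac3{4\pi\lambda^3}\,\eps\sum_ib_i^2\,,\qquad\eps\sum_i|b_i|\le\Big(\eps\sum_ib_i^2\Big)^{1/2}\,,
\end{equation}
and, by the mean value inequality, each $f\in C^\infty_c(\bR^3)$ satisfies
\begin{equation}\label{S2}
\Big|\eps\sum_ib_if(x_i)-\int_{\bR^3}fS_\eps b\,dx\Big|\le r_\eps\|\grad f\|_{L^\infty}\,\eps\sum_i|b_i|\,.
\end{equation}

By (\ref{Bounds}) and (\ref{S1}), any sequence $\eps\to0$ has a subsequence along which $T_\eps$ converges to some $T$ in the two topologies of the theorem,
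while
$$
S_\eps T_\eps\to\vth\hbox{ in }L^\infty(\bR_+;L^2(\bR^3))\hbox{ weak-*}\,,\qquad S_\eps T^{in}_\eps\to\vth^0\hbox{ in }L^2(\bR^3)\hbox{ weak}\,.
$$
We work along this subsequence. Since $x_i\in\Om$, $r_\eps\to0$ and $|\pa\Om|=0$, the functions $\vth$ and $\vth^0$ vanish a.e. outside $\Om$. By
(\ref{S2}), $\vth^{in}=\vth^0$ in $\Om$, so that $\vth^{in}\in L^2(\Om)$.

By (\ref{S2}) again, $\vth_\eps$ converges to $\vth$ against all products $\zeta(t)f(x)$ with $\zeta\in L^1(\bR_+)$ and $f\in C^\infty_c(\Om)$. These span a
dense subspace of $L^1(\bR_+;C_0(\Om))$, and the total variation $\eps\sum_i|T_{i,\eps}(t)|$ of $\vth_\eps(t)$ is uniformly bounded. Therefore
$\vth_\eps\to\vth$ in $L^\infty(\bR_+;\cM_b(\Om))$ weak-*.

\smallskip
\noindent
\textit{Step 2: the test functions.}

The corrector is provided by the following lemma, proved in the next section.

\begin{Lem}\label{L-Corr}
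There are numbers $c_\eps\to1$ and Lipschitz functions $w_\eps$ on $\bR^3$, with $w_\eps(z)=1$ for $|z|\le\eps$ and $w_\eps(z)=0$ for $|z|\ge r_\eps$, such
that

\smallskip
\noindent
a) $|w_\eps(z)|+|z||\grad w_\eps(z)|\le2c_\eps\eps/|z|$ for a.e. $z$;

\smallskip
\noindent
b) if $D=B(0,r_\eps)$ and $u\in H^1(D)$ is equal to a constant $u_0$ on $B(0,\eps)$, then
$$
\int_D\grad u\cdot\grad w_\eps\,dz=4\pi c_\eps\eps\Big(u_0-\frac1{|D|}\int_Du\,dz\Big)\,.
$$
\end{Lem}

Fix $\phi\in C^\infty_c(\bR^3)$ and $g\in C^\infty_c(\Om)$. Set $\psi=\phi+g$, $w_i=w_\eps(\cdot-x_i)$ and
\begin{equation}\label{DefPhi}
\Phi_\eps:=\phi+\sum_i(\psi(x_i)-\phi)w_i\,.
\end{equation}
This function is Lipschitz, compactly supported and equal to $\psi(x_i)$ on $B_i$, so that its restriction to $\Om$ belongs to $\cV_N$. Its gradient is
\begin{equation}\label{GradPhi}
\grad\Phi_\eps=\grad\phi+\sum_ig(x_i)\grad w_i+E_\eps\,,\qquad E_\eps:=\sum_i\big((\phi(x_i)-\phi)\grad w_i-w_i\grad\phi\big)\,.
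\end{equation}
Both $\Phi_\eps-\phi$ and $E_\eps$ vanish outside $\bigcup_iD_i$, and both are bounded by $C\eps/|x-x_i|$ on $D_i$ by statement a) of the lemma. Thus
\begin{equation}\label{Err}
\|\Phi_\eps-\phi\|^2_{L^2(\Om)}+\|E_\eps\|^2_{L^2(\Om)}\le CN\eps^2\int_{|z|<r_\eps}\frac{dz}{|z|^2}=4\pi C\eps r_\eps\to0\,.
\end{equation}

\smallskip
\noindent
\textit{Step 3: passing to the limit.}

Fix $\zeta\in C^1_c(\bR_+)$. For $u=T_\eps$, $T$ or $\vth$, with $u^{in}=T^{in}_\eps$, $T^{in}$ or $\vth^{in}$ respectively, write
$$
\bar u:=\int_0^\infty\zeta(t)u(t)dt\,,\qquad\hat u:=\zeta(0)u^{in}+\int_0^\infty\zeta'(t)u(t)dt\,.
$$
Then $\bar T_\eps\in\cV_N$ and $\hat T_\eps\in\cH_N$, and (\ref{VarMicro}), written in the form (\ref{IPP}), gives
\begin{equation}\label{Stat}
\si\int_\Om\grad\bar T_\eps\cdot\grad\Phi_\eps\,dx=(\hat T_\eps|\Phi_\eps)_N\,.
\end{equation}
By Step 1, $\bar T_\eps\to\bar T$ weakly in $H^1(\Om)$ and $\hat T_\eps\to\hat T$ weakly in $L^2(\Om)$. Likewise $S_\eps\bar T_\eps\to\bar\vth$ and
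$S_\eps\hat T_\eps\to\hat\vth$ weakly in $L^2(\bR^3)$, so that, by (\ref{S1})--(\ref{S2}),
\begin{equation}\label{Sums}
\eps\sum_i\bar T_{i,\eps}\,g(x_i)\to\int_\Om\bar\vth g\,dx\,,\qquad\eps\sum_i\hat T_{i,\eps}\,\psi(x_i)\to\int_\Om\hat\vth\psi\,dx\,.
\end{equation}

Consider first the right hand side of (\ref{Stat}). Since $|\Om\setminus A_\eps|=\frac{4\pi}3\eps^2$, estimate (\ref{Err}) shows that
$\indc_{A_\eps}\Phi_\eps\to\phi$ strongly in $L^2(\Om)$. Hence
\begin{equation}\label{RHS}
(\hat T_\eps|\Phi_\eps)_N=\int_{A_\eps}\hat T_\eps\Phi_\eps\,dx+k\eps\sum_i\hat T_{i,\eps}\,\psi(x_i)\to\int_\Om(\hat T\phi+k\hat\vth\psi)dx\,.
\end{equation}

For the left hand side, let $g_\eps:=S_\eps(g(x_1),\ldots,g(x_N))$. This family is bounded in $L^2$ by (\ref{S1}), and it converges weakly to $\rho g$ by
(\ref{S2}) and (\ref{Rho}). For small $\eps$, all the balls $D_i$ such that $g(x_i)\ne0$ lie in a fixed compact set $K\subset\Om$, and
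$\bar T_\eps\to\bar T$ strongly in $L^2(K)$ by Rellich's theorem. Applying statement b) of the lemma in each of these balls, and then (\ref{Sums}), we get
\begin{equation}\label{Exch}
\begin{aligned}
\sum_ig(x_i)\int_\Om\grad\bar T_\eps\cdot\grad w_i\,dx&=4\pi c_\eps\Big(\eps\sum_i\bar T_{i,\eps}\,g(x_i)-\int_K\bar T_\eps g_\eps\,dx\Big)
\\
&\to4\pi\int_\Om(\bar\vth-\rho\bar T)g\,dx\,.
\end{aligned}
\end{equation}
By (\ref{GradPhi}), (\ref{Err}), (\ref{RHS}) and (\ref{Exch}), the limit of (\ref{Stat}) is
\begin{equation}\label{Lim}
\si\int_\Om\big(\grad\bar T\cdot\grad\phi+4\pi(\bar\vth-\rho\bar T)(\psi-\phi)\big)dx=\int_\Om(\hat T\phi+k\hat\vth\psi)dx\,.
\end{equation}

\smallskip
\noindent
\textit{Step 4: identification of the limit.}

The pairs $(\phi,\phi+g)$ of Step 2 are dense in $H^1(\Om)\times L^2(\Om)$, because $\phi$ runs through a dense subset of $H^1(\Om)$ and $g$ through a dense
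subset of $L^2(\Om)$. By continuity, (\ref{Lim}) holds for all $(\phi,\psi)\in H^1(\Om)\times L^2(\Om)$ and all $\zeta\in C^1_c(\bR_+)$. In view of
(\ref{IPP}), this is (\ref{VarHom}) together with its initial condition.

Thus $(T,\vth)$ is a weak solution of (\ref{Hom}) with initial data $(T^{in},\vth^{in})$. By Proposition \ref{P-WP} b), it is the only one, and
$T,\vth\in C_b(\bR_+;L^2(\Om))$. Since the limit does not depend on the subsequence, the whole family converges.
\end{proof}


\section{Proof of Lemma \ref{L-Corr}}


On the shell $\Sigma=\{\eps<|z|<r_\eps\}$, set
\begin{equation}\label{DefW}
w_\eps(z):=c_\eps\eps\int_{|z|}^{r_\eps}\Big(\frac1{s^2}-\frac{s}{r_\eps^3}\Big)ds=c_\eps\eps\Big(\frac1{|z|}+\frac{|z|^2}{2r_\eps^3}-\frac3{2r_\eps}\Big)\,.
\end{equation}
The constant $c_\eps>0$ is chosen so that the value at $|z|=\eps$ is $1$, that is,
$$
\frac1{c_\eps}=1-\frac{3\eps}{2r_\eps}+\frac{\eps^3}{2r_\eps^3}\to1\,.
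$$
Extended by $1$ for $|z|\le\eps$ and by $0$ for $|z|\ge r_\eps$, the function $w_\eps$ is Lipschitz. The integrand in (\ref{DefW}) lies between $0$ and
$1/s^2$. Hence $0\le w_\eps\le c_\eps\eps/|z|$ and $|\grad w_\eps|\le c_\eps\eps/|z|^2$ on $\Sigma$, and therefore a.e. on $\bR^3$. This proves a).

On $\Sigma$ one has
$$
\grad w_\eps=c_\eps\eps\Big(\frac{z}{r_\eps^3}-\frac{z}{|z|^3}\Big)\,,\qquad\Delta w_\eps=\frac{3c_\eps\eps}{r_\eps^3}=\frac{4\pi c_\eps\eps}{|D|}\,.
$$
The trace of $u-u_0$ vanishes on the inner sphere, and $\grad w_\eps$ vanishes on the outer sphere. Green's formula on $\Sigma$ therefore has no boundary
term:
$$
\int_D\grad u\cdot\grad w_\eps\,dz=-\int_\Sigma(u-u_0)\Delta w_\eps\,dz=\frac{4\pi c_\eps\eps}{|D|}\int_D(u_0-u)dz\,,
$$
where the last equality holds because $u=u_0$ a.e. on $D\setminus\Sigma$. This proves b). \qed


\appendix

\section{Linear evolution equations}


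The following classical statement is used only in the proof of Proposition \ref{P-WP}.

\begin{Lem}[J.-L. Lions]\label{L-Lions}
Let $\cV$ be a separable Hilbert space, continuously and densely embedded in a Hilbert space $\cH$. Let $a$ be a continuous bilinear form on $\cV$, not
necessarily symmetric, such that $a(v,v)\ge\alpha\|v\|_\cV^2-\beta|v|_\cH^2$ for all $v\in\cV$, where $\alpha>0$ and $\beta\in\bR$. For each $u^{in}\in\cH$,
there is exactly one $u\in L^2_{loc}(\bR_+;\cV)$ such that
$$
\frac{d}{dt}(u|v)_\cH+a(u,v)=0\,,\qquad(u|v)_\cH\big|_{t=0}=(u^{in}|v)_\cH\qquad\hbox{ for all }v\in\cV\,.
$$
Moreover $u\in C(\bR_+;\cH)$, $u(0)=u^{in}$, and $|u(t)|^2_\cH+2\int_0^ta(u,u)ds=|u^{in}|^2_\cH$ for all $t\ge0$.
\end{Lem}

Any such $u$ has time derivative $-a(u,\cdot)\in L^2_{loc}(\bR_+;\cV')$, which gives the continuity and the energy identity
\cite[Chapter III, Lemmas 1.1 and 1.2]{Temam}. Existence and uniqueness in this class is Theorem X.9 of \cite{Brezis}.


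\end{document}
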